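\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\centerline{ON THE CODIMENSION OF THE EXCEPTIONAL SET}
\centerline{IN THOM'S TRANSVERSALITY THEOREM}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.} Let $A$ be a $C^2$ submanifold of codimension $c$ in a space of $p$-jets of mappings of $n$ variables. We show that the $(p+1)$-jets which are not transverse to $A$ can be covered by countably many submanifolds of codimension greater than $n$. This was suggested by M.~Gromov and stated as a conjecture by P.~Bernard and V.~Mandorino. It follows that the non-transverse $C^{p+2}$ mappings are covered by projections of Lipschitz surfaces and form a rectifiable set of codimension one. For $c\le n$ we also find the least smoothness under which almost every mapping is transverse: it is $p+1+\frac{n-c}{n-c+2}$, whereas the classical proof needs $p+1+n-c$.

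\bigskip

{\it Keywords}: transversality, jet space, Cartan distribution, Lipschitz surface, Aronszajn null sets, prevalence.

\bigskip

{\it MSC 2020}: 58A20, 57R45, 46T05, 28C20

\bigskip

\section{Introduction}

Let $X$ and $Y$ be smooth manifolds, $\dim X=n$, and let $A$ be a smooth submanifold of codimension $c$ in the space $J^p(X,Y)$ of $p$-jets. By Thom's theorem \cite{Th}, the set $N(A)$ of those $f:X\to Y$ for which $j^pf$ is not transverse to $A$ is small. The usual proof rests on Sard's theorem. In the main case $c\le n$ it applies to $C^r$ mappings with $r\ge p+1+n-c$, and it shows that $N(A)$ is of the first category, Haar null \cite{HSY} and Aronszajn null (see \cite[Theorem 3]{BM}). It does not show that $N(A)$ has codimension one.

M.~Gromov \cite[p.~33]{Gr} proposed another approach (cf.\ \cite[Section 2.3]{EM}). Transversality at a point depends only on the $(p+1)$-jet of $f$, so the non-transverse jets form a set $\wt A\subset J^{p+1}(X,Y)$. If $\wt A$ has codimension greater than $n$, then most mappings avoid it for a simple dimensional reason. P.~Bernard and V.~Mandorino \cite{BM} proved this bound under additional assumptions on $A$, in particular for analytic $A$. For a general smooth $A$ they conjectured that $\wt A$ is made up of countably many smooth manifolds of codimension greater than $n$, and they noted that rectifiability of codimension $n+1$ would suffice for applications.

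We prove that $\wt A$ can always be covered by such manifolds (Theorem \ref{jets}). It is enough that $A$ is $C^2$, in which case the covering manifolds are $C^1$, and the jets at which transversality fails by $d$ dimensions have codimension at least $n+d$. The conjecture has to be read as a covering statement, since $\wt A$ need not be equal to a countable union of manifolds (Remark \ref{sharp}(ii)). The proof estimates the set on which a submanifold of a jet space is not transverse to the Cartan distribution. We use a device known from the work of Z.~Balogh \cite{Ba} on hypersurfaces in the Heisenberg group (see also \cite{BPR}): the rank of a matrix is at least half the rank of its skew-symmetric part. Here it is applied to a contact form of a suitable order, which depends on the point.

To pass from jets to mappings we use an idea of L.~Zaj\'\i\v cek \cite{Za}, on which the rectifiable sets of \cite{Be} and \cite{BM} are also based. A Lipschitz surface of finite codimension in a Banach space remains a Lipschitz graph when the transversal subspace is perturbed. Therefore its projection along a space of dimension less than the codimension is Lebesgue null on all planes from an open set of directions. In Section 4 we show that $N(A)$ is covered by such projections whenever $r\ge p+2$ (Theorem \ref{maps}). The projections cannot be avoided, because $N(A)$ need not be covered by countably many Lipschitz hypersurfaces (Remark \ref{nothyp}).

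In Section 5 we follow the same scheme below $C^{p+2}$. We prove that $N(A)$ is Aronszajn null in the separable H\"older space of order $p+1+\alpha$ if $\alpha\ge\frac{n-c}{n-c+2}$, and that for each smaller $\alpha\ge 0$ it need not even be Haar null (Theorem \ref{threshold}). The volume estimate used there is of the type familiar from Bulinskaya's lemma on random fields (see \cite{AW}). The counterexample is related to Whitney's example \cite{Wh} and to Z.~Buczolich's $C^1$ function with a large set of tangent planes \cite{Bu}, but it has to work for all perturbations from an arbitrary compact set.

\section{Preliminaries}

Manifolds are second countable and submanifolds are embedded. We assume that $n=\dim X\ge1$ and $m=\dim Y\ge1$. Let $\pi:J^{p+1}(X,Y)\to J^p(X,Y)$ be the natural projection. If $z=j^{p+1}f(x)$, then the range $L_z$ of the derivative of $j^pf$ at $x$ depends only on $z$.

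\begin{definition}\label{defect}
Let $A\subset J^p(X,Y)$ be a $C^1$ submanifold and let $a=\pi(z)\in A$. The {\it defect} of $z$ is the codimension of $T_aA+L_z$ in $T_aJ^p(X,Y)$. We denote by $\wt A_d$ the set of all $z\in\pi^{-1}(A)$ of defect at least $d$, and put $\wt A:=\wt A_1$.
\end{definition}

Thus $j^pf$ is transverse to $A$ if and only if $j^{p+1}f$ does not meet $\wt A$.

We will work in charts. For an open set $U\subset\R^n$ put $J^q:=J^q(U,\R^m)=U\times\R^{\mu_q}$, where $\mu_q=m\binom{n+q}{n}$. The coordinates are $x_i$ and $u^j_\beta$, where $1\le j\le m$ and $\beta$ is a multiindex with $|\beta|\le q$. We write $j^qf(x)=(x,T^q_xf)$, so that $T^q_xf=(\partial^\beta f^j(x))_{j,\beta}$. The space $L_z$ is spanned by the vectors
\begin{equation}\label{total}
D_i=\frac{\partial}{\partial x_i}+\sum_{j,\,|\beta|\le p}u^j_{\beta+e_i}(z)\,\frac{\partial}{\partial u^j_\beta},\qquad i=1,\dots,n.
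\end{equation}
The {\it contact forms}
$$\theta^j_\beta:=\dd u^j_\beta-\sum_{i=1}^n u^j_{\beta+e_i}\,\dd x_i,\qquad |\beta|<q,$$
are linearly independent at each point of $J^q$. For $0\le k\le q$ let $\Theta_k$ be the space of linear combinations, with constant coefficients, of the forms $\theta^j_\beta$ with $|\beta|<k$. In particular $\Theta_0=\{0\}$. Let $\Delta_k(z)\subset T_zJ^q$ be the common kernel of the forms from $\Theta_k$. Then $\Delta_q$ is the {\it Cartan distribution} of $J^q$. For a $C^1$ submanifold $B\subset J^q$ we set
$$\Sigma_d(B):=\{z\in B:\ T_zB+\Delta_q(z)\text{ has codimension at least }d\}.$$
This set is closed in $B$.

\begin{lemma}\label{cartan}
Let $A\subset J^p$ be a $C^1$ submanifold.
\begin{enumerate}
\item If $z\in J^{p+1}$ and $a=\pi(z)$, then $\Delta_p(a)\subset T_aJ^p$ is spanned by $L_z$ and the vectors $\partial/\partial u^j_\beta$ with $|\beta|=p$.
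\item $\wt A_d=\Sigma_d(\pi^{-1}(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors listed in (i) lie in $\Delta_p(a)$ by \eqref{total}, and they span a space of the same dimension. Similarly $\Delta_{p+1}(z)=(\dd\pi)^{-1}(L_z)$. Since $T_z\pi^{-1}(A)=(\dd\pi)^{-1}(T_aA)$ for $a\in A$, and $\dd\pi$ is surjective, we obtain (ii).
\end{proof}

\begin{lemma}\label{indep}
Let $\lambda=(\lambda^j_\beta)_{j,\,|\beta|=k}$ be a nonzero vector. Then the linear forms
$$\sum_{j,\,|\beta|=k}\lambda^j_\beta\,u^j_{\beta+e_i},\qquad i=1,\dots,n,$$
in the variables $u^j_\gamma$, $|\gamma|=k+1$, are linearly independent.
\end{lemma}

\begin{proof}
If their combination with coefficients $t_1,\dots,t_n$ vanishes, then
$$\Big(\sum_i t_iZ_i\Big)\Big(\sum_{|\beta|=k}\lambda^j_\beta Z^\beta\Big)=0$$
in $\R[Z_1,\dots,Z_n]$ for every $j$. For some $j$ the second factor is nonzero, so all $t_i$ are zero.
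\end{proof}

\begin{lemma}\label{rank}
Let $1\le k\le q$, $\theta\in\Theta_k\setminus\Theta_{k-1}$ and $z\in J^q$. Then the restriction of $\dd\theta$ to $\Delta_k(z)$ has rank $2n$.
\end{lemma}

\begin{proof}
We have $\dd\theta^j_\beta=\sum_i\dd x_i\wedge\dd u^j_{\beta+e_i}$. If $|\beta|\le k-2$, then on $\Delta_k(z)$ this form equals $\sum_{i,l}u^j_{\beta+e_i+e_l}\,\dd x_i\wedge\dd x_l=0$. So, if $\lambda^j_\beta$ are the coefficients of $\theta$, then on $\Delta_k(z)$
$$\dd\theta=\sum_{i=1}^n\dd x_i\wedge\eta_i,\qquad\text{where}\quad\eta_i=\sum_{j,\,|\beta|=k-1}\lambda^j_\beta\,\dd u^j_{\beta+e_i}.$$
The forms $\dd x_i$ and $\dd u^j_\gamma$, $k\le|\gamma|\le q$, are a basis of the dual of $\Delta_k(z)$. By Lemma \ref{indep}, the $2n$ forms $\dd x_i$, $\eta_i$ are therefore independent on $\Delta_k(z)$.
\end{proof}

We now recall the notions from \cite{Za} that we need. The {\it gap} $\gamma(V,W)$ between two nontrivial subspaces of a Banach space is the supremum of the distances from a unit vector of one of them to the other subspace.

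\begin{definition}\label{classes}
Let $E$ be a real separable infinite dimensional Banach space and $l\ge1$.
\begin{enumerate}
\item A {\it Lipschitz surface of codimension $l$} is a set $\{e+\vf(e):e\in E_0\}$, where $E_0$ is closed, $E=E_0\oplus V$, $\dim V=l$, and $\vf:E_0\to V$ is Lipschitz. Subsets of countable unions of such surfaces form the class $\LL^l(E)$.
\item Let $V\subset E$ be $l$-dimensional and $0<\ep<1$. A Borel set $S\subset E$ belongs to $\mathcal A^*(V,\ep)$ if $W\cap(S+e)$ is Lebesgue null in $W$ for every $e\in E$ and every $l$-dimensional $W$ with $\gamma(V,W)<\ep$.
\item The class $\mathcal C^*_l$ consists of the unions $\bigcup_{i=1}^\infty S_i$, where $S_i\in\mathcal A^*(V_i,\ep_i)$ and $\dim V_i=l$.
\end{enumerate}
\end{definition}

A Borel set in $E$ is Aronszajn null if and only if it is null for every nondegenerate Gaussian measure. It is Haar null if all its translates are null for some Borel probability measure. Aronszajn null sets are Haar null; see \cite[Chapter 6]{BL}. Every Borel probability measure on $E$ charges some compact set, so a set which contains a translate of every compact set is not Haar null.

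\begin{theorem}[{\cite[Propositions 4.3 and 4.6]{Za}}]\label{zaj}
Let $E$ be a separable infinite dimensional Banach space.
\begin{enumerate}
\item Every set from $\mathcal C^*_l$ is Aronszajn null.
\item Let $l\ge2$ and $S\in\LL^l(E)$. If $P$ is a continuous linear surjection of $E$ onto a Banach space $G$ and $\dim\ker P<l$, then $P(S)$ is of the first category in $G$ and is contained in a set from $\mathcal C^*_l$.
\end{enumerate}
\end{theorem}

\section{The set of non-transverse jets}

\begin{proposition}\label{char}
Let $B\subset J^q$ be a $C^s$ submanifold, $2\le s\le\infty$, and let $d\ge1$. Then $\Sigma_d(B)$ can be covered by countably many $C^{s-1}$ submanifolds of $J^q$ of codimension at least $n+d$.
\end{proposition}

\begin{proof}
Let $c$ be the codimension of $B$. For $z\in B$ and $0\le k\le q$ put
$$K_k(z):=\{\theta\in\Theta_k:\ \theta\text{ vanishes on }T_zB\}.$$
The dimension of $K_k(z)$ is the codimension of $T_zB+\Delta_k(z)$, and $\{0\}=K_0(z)\subset\dots\subset K_q(z)$. Considering the least $k$ with $K_k(z)=K_q(z)$, we see that $\Sigma_d(B)$ is covered by the sets
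$$Z_{k,e}:=\{z\in B:\ \dim K_k(z)=e>\dim K_{k-1}(z)\},\qquad 1\le k\le q,\ e\ge d.$$
Fix such $k$, $e$ and a point $z\in Z_{k,e}$. By the Lindel\"of property, it suffices to find a $C^{s-1}$ submanifold of codimension at least $n+e$ which contains all points of $Z_{k,e}$ close to $z$. If $c\ge n+e$, we take $B$. So suppose that $n-c+e>0$.

Choose $\Theta'$ with $\Theta_k=K_k(z)\oplus\Theta'$. For $y\in B$ close to $z$, the restriction mapping $\Theta'\to T^*_yB$ is injective. Hence the common kernels $W(y)\subset T_yB$ of the forms from $\Theta'$ form a $C^{s-1}$ subbundle of $TB$ near $z$. Let $w_1,\dots,w_l$ be its $C^{s-1}$ frame. If $y\in Z_{k,e}$ is close to $z$, then $K_k(y)\cap\Theta'=\{0\}$ and $\dim K_k(y)=e$, so $\Theta_k=K_k(y)\oplus\Theta'$. Consequently,
\begin{equation}\label{kernel}
W(y)=T_yB\cap\Delta_k(y)\qquad\text{for all }y\in Z_{k,e}\text{ close to }z.
\end{equation}
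Choose $\theta\in K_k(z)\setminus K_{k-1}(z)$ and define $C^{s-1}$ functions $h_i:=\theta(w_i)$ on a neighbourhood of $z$ in $B$. By \eqref{kernel}, they vanish on $Z_{k,e}$. We will show that
\begin{equation}\label{claim}
\dd_zh_1,\dots,\dd_zh_l\ \text{ span a space of dimension at least }n-c+e.
\end{equation}

In $C^s$ coordinates $(t_\kappa)$ on $B$, the restriction of $\theta$ to $B$ has the form $\sum_\kappa a_\kappa\,\dd t_\kappa$, where the $a_\kappa$ are $C^{s-1}$. Since $\theta\in K_k(z)$, we have $a_\kappa(z)=0$. Define a bilinear form on $T_zB$ by $b(v,w):=\sum_\kappa\dd_za_\kappa(v)\,\dd t_\kappa(w)$. Then
\begin{equation}\label{bil}
\dd_zh_i(v)=b(v,w_i(z)),\qquad\dd\theta(v,w)=b(v,w)-b(w,v),\qquad v,w\in T_zB.
\end{equation}
Put $W:=W(z)=T_zB\cap\Delta_k(z)$. The codimension of $W$ in $\Delta_k(z)$ equals $\dim(T_zB+\Delta_k(z))-\dim T_zB=c-e$. Restriction to a hyperplane lowers the rank of a bilinear form by at most two. So Lemma \ref{rank} and the second equality in \eqref{bil} give
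$$2\rank(b|_{W\times W})\ge\rank(\dd\theta|_{W\times W})\ge2n-2(c-e).$$
Together with the first equality in \eqref{bil}, this proves \eqref{claim}.

Select $n-c+e$ of the functions $h_i$ whose differentials at $z$ are independent. Near $z$, their common zero set is a $C^{s-1}$ submanifold which contains $Z_{k,e}$. Its codimension in $J^q$ is $c+(n-c+e)=n+e$.
\end{proof}

\begin{theorem}\label{jets}
Let $X$, $Y$ be smooth manifolds, $\dim X=n$, and let $A\subset J^p(X,Y)$ be a $C^s$ submanifold, $2\le s\le\infty$. Then, for each $d\ge1$, the set $\wt A_d$ can be covered by countably many $C^{s-1}$ submanifolds of $J^{p+1}(X,Y)$ of codimension at least $n+d$. In particular, if $A$ is smooth, then $\wt A$ can be covered by countably many smooth submanifolds of codimension greater than $n$.
\end{theorem}

\begin{proof}
Using countable atlases of $X$ and $Y$, we can suppose that $X=U$ and $Y=\R^m$. Now apply Lemma \ref{cartan}(ii) and Proposition \ref{char} to $B:=\pi^{-1}(A)$.
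\end{proof}

\begin{remark}\label{sharp}
\begin{enumerate}
\item The number $n+d$ cannot be increased. If $A$ is a point of $J^0(\R^n,\R^d)$, then $\wt A_d=\pi^{-1}(A)$ has codimension $n+d$. If $1\le c\le n$ and $A=\{x_1=\dots=x_{c-1}=u=0\}\subset J^0(\R^n,\R)$, then $\wt A$ is a linear space of codimension $n+1$.

\item For a smooth $A$, the set $\wt A$ need not be a countable union of manifolds. Let $n=m=1$, $p=2$, and let $\chi\ge0$ be a smooth function whose zero set is a Cantor set $\Gamma$. Let $A:=\{F=0\}$, where
$$F=u_0+x\,\big(\chi(u_1)-u_1+u_2^2+x^2/3\big).$$
Then $\wt A=\{F=D_1F=0\}$ and
$$D_1F=\chi(u_1)+u_2^2+x^2+xu_2\,\big(2u_3-1+\chi'(u_1)\big).$$
In the open set $\{|2u_3-1+\chi'(u_1)|<2\}$, the set $\wt A$ is therefore given by $x=u_0=u_2=0$, $u_1\in\Gamma$. It has uncountably many components there, which is impossible for a countable union of manifolds.

\item Theorem \ref{jets} fails for $C^1$ submanifolds. By Alberti's theorem \cite{Al}, any Borel vector field on an open cube agrees with the gradient of a $C^1$ function outside a set of arbitrarily small measure. So there is a $C^1$ function $\vf$ on a cube in $\R^n\times\R^n$ with $\nabla\vf(x,\xi)=(\xi,0)$ on a set of positive measure. Over this set, the hypersurface $A=\{u_0=\vf(x,u_{e_1},\dots,u_{e_n})\}\subset J^1(\R^n,\R)$ is tangent to $\Delta_1$. Hence $\wt A$ has positive measure in the hypersurface $\pi^{-1}(A)$.
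\end{enumerate}
\end{remark}

\section{Non-transverse mappings and projections of Lipschitz surfaces}

\begin{definition}\label{space}
By a {\it space of $C^r$ mappings on $U$} we mean a separable infinite dimensional Banach space $E$ together with a continuous linear operator $E\to C^r(U,\R^m)$. Here $C^r(U,\R^m)$ carries the topology of locally uniform convergence of derivatives of order at most $r$. The operator need not be injective, and we use the same letter for $f\in E$ and its image. We call $E$ {\it $q$-ample} ($q\le r$) if $T^q_x:E\to\R^{\mu_q}$ is surjective for every $x\in U$. If $r\ge p+1$ and $A\subset J^p$ is a submanifold, we put
$$N_d(A):=\{f\in E:\ j^{p+1}f(x)\in\wt A_d\text{ for some }x\in U\},\qquad N(A):=N_1(A).$$
\end{definition}

The basic example is $E=C^r(\overline U,\R^m)$, where $U$ is a ball or a cube. It is $q$-ample for every $q\le r$.

\begin{lemma}\label{surf}
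Let $E$ be a $q$-ample space of $C^{q+1}$ mappings on $U$, and let $M\subset J^q$ be a $C^1$ submanifold of codimension at least $l\ge1$. Then
$$S:=\{(f,x)\in E\times U:\ j^qf(x)\in M\}\in\LL^l(E\times\R^n).$$
\end{lemma}

\begin{proof}
Consider the mapping $\Phi(f,x):=j^qf(x)$. Its partial derivative in $f$ is given by the operator $T^q_x$, which is locally Lipschitz in $x$ with respect to the operator norm. Its partial derivative in $x$ is given by $T^{q+1}_xf$, which is continuous in $(f,x)$. So $\Phi$ is $C^1$, and its derivative is surjective because $E$ is $q$-ample.

It follows that, near each of its points, $S$ is contained in the zero set of a $C^1$ mapping into $\R^l$ with surjective derivative. By the implicit function theorem, this zero set is locally the graph of a Lipschitz mapping from a ball of a closed subspace into its $l$-dimensional complement. Such a mapping has a Lipschitz extension to the whole subspace. Since $S$ is separable, countably many of these graphs cover it.
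\end{proof}

\begin{theorem}\label{maps}
Let $E$ be a $(p+1)$-ample space of $C^{p+2}$ mappings on $U\subset\R^n$, let $A\subset J^p$ be a $C^2$ submanifold, and let $d\ge1$.
\begin{enumerate}
\item $N_d(A)$ is the image of a set from $\LL^{n+d}(E\times\R^n)$ under the projection onto $E$.
\item If $P$ is a continuous linear surjection of $E$ onto a Banach space $G$ and $\dim\ker P<d$, then $P(N_d(A))$ is of the first category in $G$ and is contained in a set from $\mathcal C^*_{n+d}$.
\end{enumerate}
In particular, $N(A)$ is of the first category and is contained in an Aronszajn null set.
\end{theorem}

\begin{proof}
By Theorem \ref{jets} and Lemma \ref{surf}, the set $\{(f,x):j^{p+1}f(x)\in\wt A_d\}$ belongs to $\LL^{n+d}(E\times\R^n)$. This gives (i). The kernel of $(f,x)\mapsto Pf$ has dimension less than $n+d$, so the remaining assertions follow from Theorem \ref{zaj}.
\end{proof}

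\begin{remark}\label{manifolds}
In the terminology of \cite{Be} and \cite{BM}, assertion (i) implies that $N_d(A)$ is rectifiable of codimension $d$. The theorem also applies in the usual charts of the Banach manifold $C^r(X,Y)$, where $X$ is compact and $p+2\le r<\infty$. Indeed, the chart at a smooth mapping $f_0$ is modelled on the space $E$ of $C^r$ sections of $f_0^*TY$. It is induced by a smooth fibre preserving open embedding of a neighbourhood of the zero section into $X\times Y$, and such an embedding preserves defects of jets. It remains to trivialize $f_0^*TY$ over countably many charts $U$.
\end{remark}

\begin{remark}\label{nothyp}
In general $N(A)\notin\LL^1(E)$. Let $E=C^r([-1,1])$, $1\le r<\infty$, $p=0$ and $A=\{u=0\}$. The set $Z:=\{(f,x)\in E\times(-1,1):T^r_xf=0\}$ is a Baire space, and its projection to $E$ lies in $N(A)$. Suppose that $N(A)\in\LL^1(E)$. Lipschitz surfaces are closed, so some nonempty relatively open $O\subset Z$ projects into a single Lipschitz hypersurface $S$. There is $v\ne0$ such that each line in the direction $v$ meets $S$ only once.

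Multiplying by a cutoff function, we find $(f,x)\in O$ such that $f$ vanishes near $x$. Choose $y\ne x$ such that $(f,y)\in O$ and $f$ vanishes near $y$. Let $\chi$ be smooth, equal to $0$ near $x$ and to $1$ near $y$. For small $t\ne0$, both $(f-t\chi v,x)$ and $(f+t(1-\chi)v,y)$ belong to $O$. So $S$ contains two points which differ by $tv$, a contradiction.
\end{remark}

\section{Mappings of lower smoothness}

In this section $I=[-1,1]^n$ and $U$ is the interior of $I$. For $0\le\alpha<1$ we denote by $C^{r,\alpha+}(I,\R^m)$ the space of $C^r$ mappings whose derivatives of order $r$ have modulus of continuity $o(t^\alpha)$ as $t\to0$, with the norm of the H\"older space $C^{r,\alpha}$. It is a separable Banach space, and $C^{r,0+}=C^r$. Using finite $\ep$-nets, we see that the $r$-th derivatives of the members of a compact subset have a common modulus of continuity which is $o(t^\alpha)$.

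For $f\in C^{p+1,\alpha+}$ the mapping $j^{p+1}f$ need not be Lipschitz, so Lemma \ref{surf} does not apply to $\wt A$. Nevertheless, as in \cite{Za}, we can prove nullity on all planes close to a fixed one.

\begin{proposition}\label{positive}
Let $A\subset J^p$ be a $C^2$ submanifold of codimension $c$, where $1\le c\le n$, and let $\frac{n-c}{n-c+2}\le\alpha<1$. Let $E=C^{p+1,\alpha+}(I,\R^m)$, and let $V_0\subset E$ be the space of polynomial mappings of degree at most $p+1$. Then $N(A)\in\mathcal A^*(V_0,\ep)$ for some $\ep>0$.
\end{proposition}

\begin{proof}
The set $\wt A$ is $\sigma$-compact, and the mappings whose $(p+1)$-jet extension meets a given compact set form a closed subset of $E$. So $N(A)$ is an $F_\sigma$ set.

The operators $T^{p+1}_x$, $x\in I$, are uniformly bounded on $E$. Their restrictions to $V_0$ are isomorphisms onto $\R^{\mu_{p+1}}$ with uniformly bounded inverses. Hence there is $\ep>0$ such that the same holds for their restrictions to any $V$ with $\dim V=\dim V_0$ and $\gamma(V_0,V)<\ep$. Fix such a space $V$ and $f\in E$. We have to show that $f+g\notin N(A)$ for almost every $g\in V$.

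By Proposition \ref{char}, the set $\Sigma_1(A)$ is covered by countably many $C^1$ submanifolds of $J^p$ of codimension at least $n+1$. The mapping $(g,x)\mapsto j^p(f+g)(x)$ is a $C^1$ submersion of $V\times U$ into $J^p$. So the preimages of these submanifolds are $C^1$ manifolds of dimension less than $\dim V$, and their projections to $V$ are null. Thus $j^p(f+g)$ does not meet $\Sigma_1(A)$ for almost every $g$.

The set $A\setminus\Sigma_1(A)$ is a countable union of compact sets $K$, each of which has an open neighbourhood $O$ in $J^p$ with a $C^2$ submersion $F:O\to\R^c$ such that $A\cap O=F^{-1}(0)$. Fix $K$, $O$, $F$ and a compact neighbourhood $K'\subset O$ of $K$. For $z\in\pi^{-1}(O)$ let $DF(z)$ be the matrix with columns $D_1F,\dots,D_nF$. For $\xi\in\R^c$ and $a\in O$ put
$$\lambda(\xi,a):=\Big(\xi\cdot\frac{\partial F}{\partial u^j_\beta}(a)\Big)_{j,\,|\beta|=p}.$$
If $z\in\wt A$ and $a=\pi(z)\in K$, then $\xi\cdot DF(z)=0$ for some unit vector $\xi$. We have $\lambda(\xi,a)\ne0$. Indeed, otherwise the nonzero covector $\dd_a(\xi\cdot F)$ would vanish both on $T_aA$ and, by Lemma \ref{cartan}(i), on $\Delta_p(a)$, although $a\notin\Sigma_1(A)$.

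So it suffices to prove, for each natural number $R$, that the following compact set $\mathcal B$ is null. It consists of all $g\in V$ with $\|g\|\le R$ for which there are $x\in U$ and a unit vector $\xi$ such that
$$a:=j^p(f+g)(x)\in K,\qquad\xi\cdot DF(j^{p+1}(f+g)(x))=0,\qquad|\lambda(\xi,a)|\ge1/R.$$
Below, $t>0$ is small and $C$ denotes constants which do not depend on $t$, $g$, $x$ and $\xi$.

Let $g\in\mathcal B$, and let $x$, $\xi$ be as above. The ball $\{|y-x|\le t\}$ lies in $U$ and is mapped by $j^p(f+g)$ into $K'$. On this ball the mapping $G:=F\circ j^p(f+g)$ satisfies
$$G'=DF\circ j^{p+1}(f+g),\qquad|G'|\le C,\qquad|G'(y)-G'(x)|\le\delta,$$
where $\delta=\delta(t)>0$ is independent of $g$, $x$ and $\delta(t)=o(t^\alpha)$. Moreover $G(x)=0$ and $\xi\cdot G'(x)=0$. Hence, if $|y-x|\le t$ and $\zeta$ is a unit vector with $|\zeta-\xi|\le\delta$, the jet $z=j^{p+1}(f+g)(y)$ satisfies
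\begin{gather}
\pi(z)\in K',\qquad|F(\pi(z))|\le Ct,\qquad|\zeta\cdot F(\pi(z))|\le Ct\delta,\label{low}\\
|z|\le C,\qquad|\lambda(\zeta,\pi(z))|\ge1/(2R),\qquad|\zeta\cdot DF(z)|\le C\delta.\label{top}
\end{gather}
Let $\Omega$ be the set of all $(z,\zeta)\in J^{p+1}\times S^{c-1}$ which satisfy \eqref{low} and \eqref{top}. On $S^{c-1}$ we use the surface measure (the counting measure if $c=1$). We have shown that the set
$$\{(g,y,\zeta)\in V\times U\times S^{c-1}:\ (j^{p+1}(f+g)(y),\zeta)\in\Omega\}$$
has measure at least $C^{-1}|\mathcal B|\,t^n\delta^{c-1}$. For fixed $y$, the mapping $g\mapsto T^{p+1}_y(f+g)$ is an affine bijection whose determinant is bounded away from zero. So the Fubini theorem gives
\begin{equation}\label{lower}
|\mathcal B|\,t^n\delta^{c-1}\le C|\Omega|.
\end{equation}

To estimate $|\Omega|$, fix $\zeta$. The set $\{w\in\R^c:|w|\le Ct,\ |\zeta\cdot w|\le Ct\delta\}$ has measure at most $Ct^c\delta$. Since $F$ is a submersion and $K'$ is compact, the points $a=\pi(z)$ allowed by \eqref{low} also form a set of measure at most $Ct^c\delta$. Fix such a point $a$ with $|\lambda(\zeta,a)|\ge1/(2R)$. By \eqref{total}, $z\mapsto\zeta\cdot DF(z)$ is an affine mapping of $\pi^{-1}(a)$ into $\R^n$. Its linear part consists of the forms from Lemma \ref{indep} with $\lambda=\lambda(\zeta,a)$, and so it belongs to a fixed compact set of surjective linear mappings. Therefore the points of $\pi^{-1}(a)$ allowed by \eqref{top} form a set of measure at most $C\delta^n$.

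Thus $|\Omega|\le Ct^c\delta^{n+1}$, and \eqref{lower} yields
$$|\mathcal B|\le C\,t^{c-n}\,\delta(t)^{n-c+2}.$$
Since $\delta(t)=o(t^\alpha)$ and $\alpha(n-c+2)\ge n-c$, the right side tends to zero with $t$.
\end{proof}

To show that the exponent is optimal, we construct a function whose critical value $0$ cannot be removed by any perturbation from a given family.

\begin{lemma}\label{stable}
Let $\nu\ge2$, $p\ge0$, $0\le\alpha<\frac{\nu-1}{\nu+1}$ and $Q=[-1,1]^\nu$. Let $\mathcal G\subset C^1(Q)$ be a bounded set whose derivatives have a common modulus of continuity which is $o(t^\alpha)$. Then there exists $H\in C^{p+1,\alpha+}(Q)$ such that, for each $g\in\mathcal G$, the function $g+\partial_1^pH$ vanishes together with its derivative at some interior point of $Q$.

If $\alpha>0$ and the common modulus is only $O(t^\alpha)$, the same holds with $H\in C^{p+1,\alpha}(Q)$.
\end{lemma}

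\begin{proof}
We use the maximum norm on $\R^\nu$ and the dual norm for derivatives, and we put $\|\vf\|:=\max(\sup_Q|\vf|,\sup_Q|\vf'|)$.

For $0<\tau<1/3$ choose a $\tau/8$-net $\ell_1,\dots,\ell_M$ in the set of affine functions of norm at most $2$, with $M\le C_\nu\tau^{-\nu-1}$. Put $\rho:=M^{-1/(\nu-1)}/8$ and $\sigma:=3\tau$. Since $\alpha\frac{\nu+1}{\nu-1}<1$, we can fix $\tau$ so small that
\begin{equation}\label{ratio}
\sigma<\rho^\alpha.
\end{equation}
Choose pairwise disjoint closed cubes $R_1,\dots,R_M\subset(-1,1)^{\nu-1}$ with edges of length $4\rho$. Let $r_i$ be the centre of $R_i$, and put $P_i:=[-\frac12,\frac12]\times R_i$. The boxes $P_i$ are disjoint compact subsets of the interior of $Q$. So, multiplying polynomials by cutoff functions, we obtain a smooth $2\Z^\nu$-periodic function $\Psi$ such that $\psi:=\partial_1^p\Psi$ satisfies
\begin{equation}\label{pattern}
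\psi(x)=\tau x_1-\ell_i(x)\qquad\text{for }x\in P_i,\ i=1,\dots,M.
\end{equation}

Next we choose the scales. The function
$$\omega(t):=t+\sup\{|g'(x)-g'(y)|:\ g\in\mathcal G,\ |x-y|\le t\}$$
is subadditive, continuous, strictly increasing, and $\omega(t)=o(t^\alpha)$. Choose $\Lambda$ such that $\omega(1)\le\tau\Lambda/8$ and $\|g\|\le\Lambda$ for all $g\in\mathcal G$. Put $\delta_j:=\Lambda\sigma^j$, and let $s_j$ be the largest $s\le1$ with $\omega(s)\le\tau\delta_j/8$. Then $s_j\to0$ and $\omega(s_j)=\tau\delta_j/8$ for large $j$, so $\delta_js_j^{-\alpha}\to0$. Define
$$\ep_0:=1,\qquad\ep_{j+1}:=\min(\rho\ep_j,s_{j+1}),\qquad a_j:=\delta_j\ep_j^{-\alpha}.$$
Then $\omega(\ep_j)\le\tau\delta_j/8$ and $a_{j+1}\le\max(\sigma\rho^{-\alpha}a_j,\ \delta_{j+1}s_{j+1}^{-\alpha})$. So $a_j\to0$ by \eqref{ratio}. Set
$$H(x):=\sum_{j=0}^\infty\delta_j\,\ep_j^{p+1}\,\Psi(x/\ep_j).$$
The series converges in $C^{p+1}$, which is all that we need if $\alpha=0$. If $\alpha>0$, the derivatives of $H$ of order $p+1$ have modulus of continuity at most
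$$C\sum_j\delta_j\min(1,t/\ep_j)=Ct^\alpha\sum_ja_j\min\big((\ep_j/t)^\alpha,(t/\ep_j)^{1-\alpha}\big).$$
Since $\ep_{j+1}\le\ep_j/8$, the sum of the minima on the right is bounded independently of $t$, and each of them tends to zero with $t$. Hence $H\in C^{p+1,\alpha+}(Q)$. If only $\omega(t)=O(t^\alpha)$, the same formulas show that $(a_j)$ is bounded and $H\in C^{p+1,\alpha}(Q)$.

Now fix $g\in\mathcal G$ and put $h_j(x):=\sum_{i<j}\delta_i\ep_i\psi(x/\ep_i)$, so that $h_j\to\partial_1^pH$ in $C^1(Q)$. We will find cubes $Q_j=y_j+\ep_jQ$ with $y_j\in2\ep_j\Z^\nu$, each contained in the interior of the preceding one, such that $h_j$ is affine on $Q_j$ and
\begin{equation}\label{induct}
\|\vf_j\|\le1,\qquad\text{where}\quad\vf_j(x):=\frac{(g+h_j)(y_j+\ep_jx)}{\delta_j\ep_j}.
\end{equation}
We start with $Q_0:=Q$. Suppose that $Q_j$ is given. Since $h_j$ is affine on $Q_j$, we have $|\vf_j'(x)-\vf_j'(0)|\le\omega(\ep_j)/\delta_j\le\tau/8$ on $Q$. So the distance from $\vf_j$ to its first Taylor polynomial at $0$ is at most $\tau/8$, and $\|\vf_j-\ell_i\|\le\tau/4$ for some $i$. By \eqref{pattern},
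$$\vf_j+\psi=\tau x_1+(\vf_j-\ell_i)\qquad\text{on }P_i.$$
Hence the derivative of $\vf_j+\psi$ has norm at most $5\tau/4$ on $P_i$. By the intermediate value theorem, $\vf_j+\psi$ vanishes at a point $w=(w_1,r_i)$ with $|w_1|\le1/4$.

Choose $y_{j+1}\in2\ep_{j+1}\Z^\nu$ such that $Q_{j+1}$ contains $y_j+\ep_jw$. Since $\ep_{j+1}\le\rho\ep_j$ and $\rho\le1/8$,
$$Q_{j+1}\subset y_j+\ep_j(w+2\rho Q)\subset y_j+\ep_jP_i.$$
By periodicity, $(h_{j+1}-h_j)(y_j+\ep_jx)=\delta_j\ep_j\psi(x)$. Therefore $h_{j+1}$ is affine on $Q_{j+1}$. Moreover, $g+h_{j+1}$ has a zero in $Q_{j+1}$, and its derivative has norm at most $\frac54\tau\delta_j\le\delta_{j+1}/2$ there. As $Q_{j+1}$ has diameter $2\ep_{j+1}$, this gives \eqref{induct} for $j+1$.

At the common point of the cubes $Q_j$, both $g+h_j$ and its derivative are bounded by $\delta_j$. Letting $j\to\infty$, we finish the proof.
\end{proof}

\begin{proposition}\label{negative}
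Let $1\le c<n$, $p\ge0$ and $0\le\alpha<\frac{n-c}{n-c+2}$. Let $A\subset J^p(U,\R^c)$ be the submanifold of codimension $c$ given by $u^1_{pe_1}=\dots=u^c_{pe_1}=0$. Then $N(A)$ contains a translate of every compact subset of $C^{p+1,\alpha+}(I,\R^c)$. If $\alpha>0$, then $C^{p+1,\alpha}(I,\R^c)$ contains a ball of mappings $f$ such that $j^pf$ is not transverse to $A$.
\end{proposition}

\begin{proof}
Observe that $j^pf$ is transverse to $A$ if and only if $0$ is a regular value of $\partial_1^pf$ in $U$. Put $\nu:=n-c+1$, so that $\frac{\nu-1}{\nu+1}=\frac{n-c}{n-c+2}$. Write the points of $I$ as $(y,w)$, where $y\in Q=[-1,1]^\nu$ and $w\in[-1,1]^{c-1}$. (If $c=1$, the variable $w$ and the second components below are omitted.)

Let $\mathcal K\subset C^{p+1,\alpha+}(I,\R^c)$ be compact. For $f\in\mathcal K$ write $\partial_1^pf=(a_f,b_f)$, with values in $\R\times\R^{c-1}$. Choose $L>0$ such that $|b_f|\le L/2$ and $|b_f'|\le L/2$ for all $f\in\mathcal K$, with respect to the maximum norms. By the contraction principle, the equation $Lw+b_f(y,w)=0$ has a unique solution $w=w_f(y)$ for each $y\in Q$, and $|w_f(y)|\le1/2$. The mapping $w_f$ is $C^1$ and
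$$w_f'(y)=-\big(L\,\mathrm{Id}+\partial_wb_f(y,w_f(y))\big)^{-1}\partial_yb_f(y,w_f(y)).$$
The inverse matrix has norm at most $2/L$. So the derivatives $w_f'$ are uniformly bounded and have a common modulus of continuity which is $o(t^\alpha)$. Consequently, the functions $g_f(y):=a_f(y,w_f(y))$, $f\in\mathcal K$, satisfy the assumptions of Lemma \ref{stable}. Let $H$ be the function given by that lemma, and put
$$f_0(y,w):=\big(H(y),\ Ly_1^p\,w/p!\big).$$
For $f\in\mathcal K$, the mapping $G:=\partial_1^p(f_0+f)$ satisfies
$$G(y,w_f(y))=\big(\partial_1^pH(y)+g_f(y),\ 0\big).$$
So there is a point of $U$ at which $G$ vanishes and $G'$ vanishes on the $\nu$-dimensional tangent space to the graph of $w_f$. At this point $\rank G'\le n-\nu<c$. Hence $f_0+\mathcal K\subset N(A)$.

For the last assertion, let $\mathcal K$ be the unit ball of $C^{p+1,\alpha}(I,\R^c)$ and use the second part of Lemma \ref{stable}.
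\end{proof}

Combining the two propositions, we obtain the exact smoothness needed in the measure theoretic form of Thom's theorem.

\begin{theorem}\label{threshold}
Let $1\le c\le n$, $p\ge0$ and $0\le\alpha<1$. The following assertions are equivalent.
\begin{enumerate}
\item $\alpha\ge\dfrac{n-c}{n-c+2}$.
\item For every $m$ and every $C^2$ submanifold $A\subset J^p(U,\R^m)$ of codimension $c$, the set $N(A)$ is Aronszajn null in $C^{p+1,\alpha+}(I,\R^m)$.
\item For every $m$ and every smooth submanifold $A\subset J^p(U,\R^m)$ of codimension $c$, the set $N(A)$ is Haar null in $C^{p+1,\alpha+}(I,\R^m)$.
\end{enumerate}
In particular, for $c<n$ the class $C^{p+2}$ in Theorem \ref{maps} cannot be replaced by $C^{p+1}$.
\end{theorem}

\begin{proof}
Proposition \ref{positive} and Theorem \ref{zaj}(i) show that (i) implies (ii). Clearly (ii) implies (iii). If (i) fails, then $c<n$, and (iii) fails by Proposition \ref{negative}.
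\end{proof}

\begin{remark}\label{holder}
Let $c<n$ and consider the full, nonseparable, H\"older space $C^{p+1,\alpha}(I,\R^m)$. If $\alpha>\frac{n-c}{n-c+2}$, then by Proposition \ref{positive} each of its elements becomes transverse after adding almost any polynomial of degree at most $p+1$. If $0<\alpha<\frac{n-c}{n-c+2}$, then by Proposition \ref{negative} the transverse mappings need not even be dense. We do not know whether they are dense in this space when $\alpha=\frac{n-c}{n-c+2}$.
\end{remark}

\end{document}
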